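\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}[1]{\mathrm{Aut}_B(#1)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\bh}{{\underline{H}}}
\newcommand{\bs}{\underline{S}}
\newcommand{\hpr}{\mathbin{\underline{\cdot}}}
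\newcommand{\tl}{\triangleleft}
\newcommand{\mtco}{\bullet_\gamma}
\newcommand{\co}[2]{\gamma({#1}\ot{#2})}
\newcommand{\coin}[2]{\bar\gamma({#1}\ot{#2})}
\newcommand{\ru}[2]{R({#1}\ot{#2})}
\newcommand{\zero}[1]{{#1}_{\scriptscriptstyle(0)}}
\newcommand{\one}[1]{{#1}_{\scriptscriptstyle(1)}}
\newcommand{\two}[1]{{#1}_{\scriptscriptstyle(2)}}
\newcommand{\three}[1]{{#1}_{\scriptscriptstyle(3)}}
\newcommand{\four}[1]{{#1}_{\scriptscriptstyle(4)}}
\newcommand{\five}[1]{{#1}_{\scriptscriptstyle(5)}}
\newcommand{\tuno}[1]{{#1}^{\scriptscriptstyle<1>}}
\newcommand{\tdue}[1]{{#1}^{\scriptscriptstyle<2>}}

\title{A short proof of the twist invariance of the gauge group of a noncommutative principal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aschieri, Landi and Pagani that the gauge group of a quasi-commutative Hopf--Galois extension is unchanged by a 2-cocycle twist. We obtain their explicit isomorphism, also without the Hopf--Galois hypothesis, together with the equivalence of their two descriptions of the gauge group. The proof rests on a criterion that recognises a gauge transformation from its action on a comodule algebra, and this action does not see the twist. The isomorphism of braided Hopf algebras on which the original proof is built comes out as a corollary.
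\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge transformation of a principal $G$-bundle can be viewed as an equivariant map from the total space to $G$, or as a vertical automorphism of the bundle. In noncommutative geometry the bundle becomes a Hopf--Galois extension $B=A^{coH}\subseteq A$. Both points of view were carried over to this setting in \cite{BM,Brz}, for linear maps. Gauge transformations that are algebra maps appear in \cite{Dur}, and were studied by Aschieri, Landi and Pagani \cite{ALP} for $H$ coquasitriangular and $A$ quasi-commutative. Vertical automorphisms were later treated without coquasitriangularity in \cite{HL} and \cite[\S 6]{ALP2}.

In \cite{ALP} the gauge group $\G_A$ consists of the equivariant algebra maps from the braided Hopf algebra $\bh$ to $A$, and it is identified with the group $\Aut{A}$ of vertical automorphisms. The main theorem there \cite[Props.~4.11--4.13]{ALP} concerns the twist of $H$ and $A$ by a 2-cocycle $\gamma$. It states that
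\[
\G_A\longrightarrow\G_{A_\gamma},\quad \f\longmapsto\f\circ\Q,
\qquad
\Q(h)=\three{h}\,u_\gamma(\one{h})\,\coin{S(\two{h})}{\four{h}},
\]
is a group isomorphism, compatible with the identification with vertical automorphisms.

The only proof known to us is the original one. It starts from the fact that $\Q$ is an isomorphism of comodule coalgebras \cite[Thm.~3.4]{ABPS}. It then twists braided Hopf algebras in general, and shows that $\Q$ is multiplicative by a calculation involving sixteen Sweedler components \cite[Thm.~4.9]{ALP}. For a Hopf--Galois extension an isomorphism can also be read off from vertical automorphisms \cite[Prop.~4.12]{ALP}. That route depends on the identification $\G_A\simeq\Aut{A}$, which is obtained there from the braided Hopf algebra structure of $\bh$, an algebra structure on $A\ot_BA$, and several identities for the translation map.
\\

In the present paper we prove the whole theorem (Theorem \ref{thm:main}) with none of these ingredients. Of $\bh$ we use only the defining formulas, and no property of $\Q$ is needed in advance. The argument has three steps.

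First, multiplicativity on $\bh$ is rewritten as the equation of a crossed homomorphism, from which the group structure of $\G_A$ follows. Next, a map $\f$ is shown to lie in $\G_A$ exactly when $a\mapsto\zero{a}\f(\one{a})$ is a morphism of comodule algebras. Both implications come from a single comparison of formulas, since the Hopf--Galois condition allows one to cancel the factor $\zero{a}$. Finally, the map $a\mapsto\zero{a}\f(\one{a})$ is also the one attached to $\f\circ\Q$ in the twisted algebra, and a twist preserves morphisms.

If $A$ is not a Hopf--Galois extension, the same argument runs inside a smash product of $H$ and $A$. This also gives \cite[Thm.~4.9]{ALP} in a few lines (Corollary \ref{cor:Q}).
\\

We mention the sources of the ideas that are combined here. The cancellation is the $\pi$-method of Doi and Takeuchi \cite{DT}; for linear gauge transformations see \cite[Prop.~5.2]{Brz} and \cite{Brz2}. Crossed homomorphisms on Hopf algebras go back to Sweedler \cite{Sw}. Testing a map defined on $\bh$ against comodules is the principle behind Majid's reconstruction theory \cite{Maj93}, \cite[Ch.~9]{Majid}, and the effect of a twist on braided groups and adjoint structures was studied in \cite{GM,MO}. That a twist preserves Hopf--Galois extensions is due to Montgomery and Schneider \cite[Thm.~5.3]{MS}, see also \cite[Cor.~3.7]{ABPS}; we include a direct proof. The identity \eqref{key} that drives the last step is found in the proof of \cite[Prop.~4.13]{ALP}, where it serves as a final compatibility check. Our contribution is to combine it with the criterion of Proposition \ref{prop:crit} so that it proves the theorem.

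\subsection{Background material}~\\[.5em]
As in \cite{ALP}, the ground ring $\bbK$ is a field or a ring of formal power series over a field. Algebras and algebra maps are unital. We use Sweedler notation and write $*$ for convolution. For a Hopf algebra $H$, the category of right $H$-comodule algebras is denoted by $\A^H$ and coactions by $\delta(a)=\zero{a}\ot\one{a}$. For $A\in\A^H$ with subalgebra of coinvariants $B=A^{coH}$, the extension $B\subseteq A$ is \textbf{Hopf--Galois} if
\[
\chi:A\ot_BA\longrightarrow A\ot H,\qquad a\ot_Bc\longmapsto a\zero{c}\ot\one{c},
\]
is bijective. We then write $\tuno{h}\ot_B\tdue{h}:=\chi^{-1}(1\ot h)$.

Throughout, $(H,R)$ is \textbf{coquasitriangular}: $R:H\ot H\to\bbK$ is convolution invertible and
\begin{gather*}
\ru{hk}{l}=\ru{h}{\one{l}}\ru{k}{\two{l}},\qquad
\ru{h}{kl}=\ru{\two{h}}{k}\ru{\one{h}}{l},\\
\one{k}\one{h}\,\ru{\two{h}}{\two{k}}=\ru{\one{h}}{\one{k}}\,\two{h}\two{k}.
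\end{gather*}
It follows that $\ru{1}{h}=\varepsilon(h)=\ru{h}{1}$. By these properties
\[
v\tl h:=\zero{v}\,\ru{\one{v}}{h}
\]
is a right action of $H$ on each comodule, and on a comodule algebra it satisfies
\begin{equation}\label{modalg}
(ac)\tl h=(a\tl\one{h})(c\tl\two{h}),\qquad 1\tl h=\varepsilon(h)1.
\end{equation}
Comodule maps commute with $\tl$. An algebra $A\in\A^H$ is \textbf{quasi-commutative} if
\begin{equation}\label{qc}
ac=\zero{c}\,(a\tl\one{c})\qquad\text{for all }a,c\in A.
\end{equation}

We recall two textbook constructions \cite[\S 10.3]{KS}. For $P,A\in\A^H$, the \textbf{braided tensor product} $P\boxtimes A\in\A^H$ is the tensor product comodule $P\ot A$ with product
\begin{equation}\label{btp}
(p\ot a)(q\ot c)=p\zero{q}\ot(a\tl\one{q})c.
\end{equation}
The \textbf{braided Hopf algebra} $\bh$ of \cite{Maj93} is the coalgebra $H$, with the same unit, with coaction $\Ad(h)=\two{h}\ot S(\one{h})\three{h}$, and with product and antipode
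\begin{equation}\label{hpr}
\begin{aligned}
h\hpr k&=\two{h}\two{k}\,\ru{S(\one{h})\three{h}}{S(\one{k})}=\big(h\tl S(\one{k})\big)\two{k},\\
\bs(h)&=S(\two{h})\,\ru{S^2(\three{h})S(\one{h})}{\four{h}}=S(\one{h})\tl\two{h}.
\end{aligned}
\end{equation}
Here $\tl$ is the action defined by $\Ad$. That these formulas give a braided Hopf algebra plays no role before \S\ref{sec:Q}.

\section{The gauge group}

For $A\in\A^H$, call a linear map $\f:H\to A$ \textbf{equivariant} if $\delta\circ\f=(\f\ot\id)\circ\Ad$. With $B=A^{coH}$, the two candidates for the gauge group are
\[
\G_A:=\Hom_{\A^H}(\bh,A),\qquad
\Aut{A}:=\{\F\in\Hom_{\A^H}(A,A)\;;\ \F|_B=\id\}.
\]
On the first we use convolution, and on the second the product $\F\cdot\mathsf{G}:=\mathsf{G}\circ\F$. Invertibility is not part of either definition.

\subsection{The gauge group of equivariant algebra maps}~\\[-1.3em]

\begin{lem}\label{lem:crossed}
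Let $A\in\A^H$.
\begin{enumerate}[(i)]
\item The equivariant maps form a subalgebra of the convolution algebra $\Hom(H,A)$, which contains the inverse of each of its elements that is invertible in $\Hom(H,A)$.
\item An equivariant map $\f$ lies in $\G_A$ if and only if $\f(1)=1$ and
\begin{equation}\label{crossed}
\f(hk)=\big(\f(h)\tl\one{k}\big)\,\f(\two{k})\qquad\text{for all }h,k\in H.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $\iota(h)=1\ot h$ is invertible in $\Hom(H,A\ot H)$, with inverse $\iota\circ S$. Equivariance reads $\delta\circ\f=\iota^{-1}*(\f\ot1)*\iota$, and both sides are algebra maps as functions of $\f$.

(ii) The endomorphism $h\ot k\mapsto(h\tl\one{k})\ot\two{k}$ of $\bh\ot\bh$ is bijective, with inverse $h\ot k\mapsto(h\tl S(\one{k}))\ot\two{k}$. Composing the identity $\f(h\hpr k)=\f(h)\f(k)$ with it gives \eqref{crossed}, by \eqref{hpr} and because $\f$ commutes with $\tl$.
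\end{proof}

\begin{prop}\label{prop:group}
If $A\in\A^H$ is quasi-commutative, then $\G_A$ is a group under convolution. The inverse of $\f$ is $\bar\f:=\f\circ\bs$.
\end{prop}

\begin{proof}
Let $\f\in\G_A$, so that $\bar\f(h)=\f(S(\one{h}))\tl\two{h}$. By \eqref{crossed} and \eqref{modalg},
\begin{align*}
\varepsilon(h)1&=\f\big(S(\one{h})\two{h}\big)=\big(\f(S(\one{h}))\tl\two{h}\big)\f(\three{h})=(\bar\f*\f)(h),\\
\varepsilon(h)1&=\f\big(\one{h}S(\two{h})\big)\tl\three{h}
=\big(\f(\one{h})\tl S(\three{h})\four{h}\big)\big(\f(S(\two{h}))\tl\five{h}\big)=(\f*\bar\f)(h).
\end{align*}
Hence $\G_A$ is contained in the set $\mathcal{U}$ of invertible equivariant maps, which is a group by Lemma \ref{lem:crossed}(i). Define group homomorphisms $\mu,\alpha,\beta$ from $\mathcal{U}$ to the units of the convolution algebra $\Hom(H\ot H,A)$ by
\[
\mu_\f(h\ot k)=\f(hk),\qquad\alpha_\f(h\ot k)=\f(h)\tl k,\qquad\beta_\f(h\ot k)=\varepsilon(h)\f(k).
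\]
For $a\in A$ and $\g\in\mathcal{U}$, quasi-commutativity and equivariance give
\[
(a\tl\one{k})\,\g(\two{k})=\g(\three{k})\big(a\tl\one{k}S(\two{k})\four{k}\big)=\g(\one{k})\,(a\tl\two{k}).
\]
Thus $\alpha_\f*\beta_\g=\beta_\g*\alpha_\f$, and so $\f\mapsto\alpha_\f*\beta_\f$ is a homomorphism too. By Lemma \ref{lem:crossed}(ii), $\G_A$ is defined in $\mathcal{U}$ by the equations $\mu_\f=\alpha_\f*\beta_\f$ and $\f(1)=1$. Each of them equates two homomorphisms, so $\G_A$ is a subgroup.
\end{proof}

\subsection{Equivalence of the gauge groups}~\\[.5em]
We use the Hopf--Galois condition in the following form.

\begin{lem}\label{lem:cancel}
Let $D=P^{coH}\subseteq P$ be a Hopf--Galois extension and $M$ a left $P$-module. Sending $\f$ to $p\mapsto\zero{p}\f(\one{p})$ is a bijection from linear maps $H\to M$ to left $D$-linear maps $P\to M$. Its inverse sends $\F$ to $h\mapsto\tuno{h}\F(\tdue{h})$.
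\end{lem}

\begin{proof}
It is the composite
\[
\Hom(H,M)\simeq\Hom_P(P\ot H,M)\xrightarrow{\ \chi^*\ }\Hom_P(P\ot_DP,M)\simeq\Hom_D(P,M).\qedhere
\]
\end{proof}

In particular, if $\zero{p}\f(\one{p})=\zero{p}\g(\one{p})$ for all $p\in P$, then $\f=\g$. We call this \emph{cancelling} $p$. The next definition lets us cancel even if $A$ itself is not a Hopf--Galois extension.

\begin{defi}\label{def:test}
A \textbf{test diagram} for $A\in\A^H$ is a pair of morphisms $P\to C\leftarrow A$ in $\A^H$, both omitted from the notation, such that:
\begin{enumerate}[(a)]
\item $P^{coH}\subseteq P$ is Hopf--Galois;
\item $A\to C$ has a $\bbK$-linear left inverse;
\item $ap=\zero{p}(a\tl\one{p})$ in $C$, for all $a\in A$ and $p\in P$.
\end{enumerate}
\end{defi}

\begin{ex}\label{ex:AAA}
If $A$ is quasi-commutative and $B\subseteq A$ is Hopf--Galois, then $P=C=A$ is a test diagram. A reader interested only in principal bundles may keep to this case.
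\qed\end{ex}

\begin{ex}\label{ex:smash}
Every $A\in\A^H$ has a test diagram $H\to H\boxtimes A\leftarrow A$, where $H$ has coaction $\Delta$ and the maps are $h\mapsto h\ot1$ and $a\mapsto1\ot a$. Indeed, the canonical map of $\bbK\subseteq H$ has inverse $h\ot k\mapsto hS(\one{k})\ot\two{k}$, the map $\varepsilon\ot\id$ is a left inverse as in (b), and (c) is a case of \eqref{btp}.
\qed\end{ex}

Given a test diagram and a linear map $\f:H\to A$, put
\[
\F_\f:C\longrightarrow C,\qquad c\longmapsto\zero{c}\,\f(\one{c}),
\]
and write $\F_\f|_P$ for its composite with $P\to C$.

\begin{prop}\label{prop:crit}
Let $P\to C\leftarrow A$ be a test diagram and $\f,\g:H\to A$ linear maps.
\begin{enumerate}[(i)]
\item If $\F_\f=\F_\g$, then $\f=\g$.
\item If $\f$ is equivariant, then $\F_\g\circ\F_\f=\F_{\f*\g}$.
\item The map $\f$ lies in $\G_A$ if and only if $\F_\f|_P:P\to C$ is a morphism in $\A^H$.
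\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows by cancelling $p$ and using (b). Next, for $c\in C$ we have in $C\ot H$
\[
\delta(\F_\f(c))=\delta(\zero{c})\;\delta\big(\f(\one{c})\big),\qquad
\F_\f(\zero{c})\ot\one{c}=\delta(\zero{c})\;(\f\ot\id)\big(\Ad(\one{c})\big).
\]
So if $\f$ is equivariant, $\F_\f$ is a comodule map. Then $\F_\g(\F_\f(c))=\F_\f(\zero{c})\g(\one{c})=\F_{\f*\g}(c)$, which is (ii). Conversely, let $\F_\f|_P$ be a comodule map. Cancelling $p$ in the module $C\ot H$, on which $P$ acts through $\delta$, and using (b), we find that $\f$ is equivariant.

Finally $\F_\f(1)=\f(1)$, and for $p,q\in P$ condition (c) gives
\[
\F_\f(pq)=\zero{p}\zero{q}\,\f(\one{p}\one{q}),\qquad
\F_\f(p)\F_\f(q)=\zero{p}\zero{q}\,\big(\f(\one{p})\tl\one{q}\big)\f(\two{q}).
\]
These agree if \eqref{crossed} holds. If they agree, we obtain \eqref{crossed} by cancelling first $p$ and then $q$. Part (iii) now follows from Lemma \ref{lem:crossed}(ii).
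\end{proof}

\begin{prop}\label{prop:theta}
Let $A\in\A^H$ be quasi-commutative and $B=A^{coH}\subseteq A$ Hopf--Galois. Then $\Aut{A}$ is a group and
\[
\theta_A:\G_A\longrightarrow\Aut{A},\qquad\f\longmapsto\F_\f,
\]
is a group isomorphism. For $\F\in\Aut{A}$ one has
\[
\theta_A^{-1}(\F)(h)=\tuno{h}\F(\tdue{h}),\qquad
\F^{-1}(a)=\zero{a}\,\F(\tuno{\one{a}})\,\tdue{\one{a}}.
\]
\end{prop}

\begin{proof}
Take $P=C=A$. An algebra map $A\to A$ is left $B$-linear exactly when it fixes $B$. By Lemma \ref{lem:cancel} and Proposition \ref{prop:crit}, $\theta_A$ is therefore a bijection, with the stated inverse, and it preserves products. Since $\G_A$ is a group, so is $\Aut{A}$.

For $\F=\F_\f$ we have $\F^{-1}=\F_{\bar\f}$ and $\F(\zero{a})\bar\f(\one{a})=a$. Lemma \ref{lem:cancel}, for the module $A$ with action through $\F$, gives $\bar\f(h)=\F(\tuno{h})\tdue{h}$, and hence the last formula.
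\end{proof}

\section{Deformations by 2-cocycles}

A \textbf{2-cocycle} on $H$ is a linear map $\gamma:H\ot H\to\bbK$, with convolution inverse $\bar\gamma$, such that $\co{h}{1}=\varepsilon(h)=\co{1}{h}$ and
\begin{equation}\label{cocycle}
\co{\one{g}}{\one{h}}\,\co{\two{g}\two{h}}{k}=\co{\one{h}}{\one{k}}\,\co{g}{\two{h}\two{k}}.
\end{equation}
We recall the standard definitions of the twisted objects \cite{Doi}, \cite[Ch.~2]{Majid}. The form $u_\gamma(h):=\co{\one{h}}{S(\two{h})}$ is convolution invertible. The coalgebra $H$ with product $\gamma*m*\bar\gamma$ is a Hopf algebra $H_\gamma$, which is coquasitriangular with
\[
R_\gamma(h\ot k)=\co{\one{k}}{\one{h}}\,\ru{\two{h}}{\two{k}}\,\coin{\three{h}}{\three{k}}.
\]
Each $A\in\A^H$ gives $A_\gamma\in\A^{H_\gamma}$, with the same coaction and unit, and with product $\mtco$ related to the old one by
\begin{equation}\label{twprod}
a\mtco c=\zero{a}\zero{c}\,\coin{\one{a}}{\one{c}},\qquad
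ac=\zero{a}\mtco\zero{c}\,\co{\one{a}}{\one{c}}.
\end{equation}
The form $\bar\gamma$ is a 2-cocycle on $H_\gamma$, and twisting by it restores $H$, $R$ and $A$. By \eqref{twprod}, a linear map is a morphism $A\to C$ in $\A^H$ if and only if it is a morphism $A_\gamma\to C_\gamma$ in $\A^{H_\gamma}$.

\subsection{Twisting Hopf--Galois extensions}~\\[.5em]
We need two familiar consequences of \eqref{cocycle} (cf.\ \cite[Lem.~3.2]{ABPS}). Solving it for the second factor on either side gives
\begin{align*}
\co{gh}{k}&=\coin{\one{g}}{\one{h}}\,\co{\two{h}}{\one{k}}\,\co{\two{g}}{\three{h}\two{k}},\\
\co{g}{hk}&=\coin{\one{h}}{\one{k}}\,\co{\one{g}}{\two{h}}\,\co{\two{g}\three{h}}{\two{k}}.
\end{align*}
Substitute $\one{l}\ot S(\two{l})$ for $h\ot k$ in the first line and for $g\ot h$ in the second. In both lines the last factor reduces to a counit and the middle one to $u_\gamma$, so that
\begin{align}
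\co{g\one{l}}{S(\two{l})}&=\coin{g}{\one{l}}\,u_\gamma(\two{l}),\label{u1}\\
\co{\one{l}}{S(\two{l})k}&=u_\gamma(\one{l})\,\coin{S(\two{l})}{k}.\label{u2}
\end{align}

\begin{lem}\label{lem:twist}
Twisting by $\gamma$ preserves Hopf--Galois extensions, quasi-commutativity, and test diagrams.
\end{lem}

\begin{proof}
The coinvariants $B$ of $A$, and products with elements of $B$, are unchanged by the twist. So $A_\gamma\ot_BA_\gamma=A\ot_BA$. Consider the linear maps
\[
U(h)=u_\gamma(\one{h})\two{h},\qquad
\Phi(a\ot h)=\zero{a}\,\co{\one{a}}{S(\one{h})}\ot\two{h}.
\]
Both are bijective: their inverses are obtained by replacing $u_\gamma$ and $\gamma$ with their convolution inverses. By \eqref{u1}, the canonical map $\chi_\gamma$ of $A_\gamma$ satisfies
\begin{align*}
(\id\ot U)\chi_\gamma(a\ot_Bc)
&=\zero{a}\zero{c}\,\coin{\one{a}}{\one{c}}\,u_\gamma(\two{c})\ot\three{c}\\
&=\zero{a}\zero{c}\,\co{\one{a}\one{c}}{S(\two{c})}\ot\three{c}=\Phi\chi(a\ot_Bc).
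\end{align*}
Hence $\chi_\gamma$ is bijective if and only if $\chi$ is. Next, condition (c) of Definition \ref{def:test} and \eqref{twprod} give
\[
a\mtco p=\zero{p}\zero{a}\,\ru{\one{a}}{\one{p}}\,\coin{\two{a}}{\two{p}}
=\zero{p}\mtco\zero{a}\,R_\gamma(\one{a}\ot\one{p}),
\]
which is the twisted condition (c). With $p\in A$, the same line shows that \eqref{qc} is preserved. Condition (b) does not involve the twist.
\end{proof}

\subsection{Twisting gauge groups}~\\[.5em]
By \eqref{u2}, the linear map $\Q:H\to H$ of the introduction can be written as
\begin{equation}\label{Q}
\Q(h)=\three{h}\,\co{\one{h}}{S(\two{h})\four{h}}.
\end{equation}
Let $\G_{A_\gamma}=\Hom_{\A^{H_\gamma}}(\underline{H_\gamma},A_\gamma)$, where $\underline{H_\gamma}$ is built from $(H_\gamma,R_\gamma)$, and let $*_\gamma$ denote the convolution of maps with values in $A_\gamma$.

\begin{thm}\label{thm:main}
Let $(H,R)$ be a coquasitriangular Hopf algebra, $\gamma$ a 2-cocycle on $H$, and $A\in\A^H$ with $B=A^{coH}$.
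\begin{enumerate}[(i)]
\item The map $\Gamma_\Q:\f\mapsto\f\circ\Q$ is a bijection $\G_A\to\G_{A_\gamma}$, and for $\f,\g\in\G_A$
\[
(\f*\g)\circ\Q=(\f\circ\Q)*_\gamma(\g\circ\Q).
\]
\item If $A$ is quasi-commutative, so is $A_\gamma$, and $\Gamma_\Q$ is an isomorphism of groups.
\item If in addition $B\subseteq A$ is Hopf--Galois, so is $B\subseteq A_\gamma$, and
\[
\xymatrix{
\G_A\ar[rr]^-{\theta_A}\ar[d]_-{\Gamma_\Q}&&\Aut{A}\ar@{=}[d]\\
\G_{A_\gamma}\ar[rr]^-{\theta_{A_\gamma}}&&\Aut{A_\gamma}
}
\]
is a commutative diagram of group isomorphisms.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a test diagram $P\to C\leftarrow A$, as Example \ref{ex:smash} allows. By Lemma \ref{lem:twist}, $P_\gamma\to C_\gamma\leftarrow A_\gamma$ is a test diagram as well; write $\F^\gamma_\g(c)=\zero{c}\mtco\g(\one{c})$ for its maps. If $\f:H\to A$ is equivariant, \eqref{twprod} and \eqref{Q} give
\[
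\zero{c}\,\f(\one{c})=\zero{c}\mtco\f(\three{c})\,\co{\one{c}}{S(\two{c})\four{c}}=\zero{c}\mtco\f(\Q(\one{c})),
\]
that is,
\begin{equation}\label{key}
\F_\f=\F^\gamma_{\f\circ\Q}.
\end{equation}

Let $\f\in\G_A$. By Proposition \ref{prop:crit}(iii), $\F_\f|_P$ is a morphism $P\to C$, and hence a morphism $P_\gamma\to C_\gamma$. By \eqref{key} and the same proposition, $\f\circ\Q\in\G_{A_\gamma}$.

Let $\Q'$ be the map \eqref{Q} for the cocycle $\bar\gamma$ on $H_\gamma$. By what was just proved, $\g\mapsto\g\circ\Q'$ sends $\G_{A_\gamma}$ to $\G_A$, and $\F^\gamma_\g=\F_{\g\circ\Q'}$. Thus $\F_{\f\circ\Q\circ\Q'}=\F_\f$ and $\F^\gamma_{\g\circ\Q'\circ\Q}=\F^\gamma_\g$. By Proposition \ref{prop:crit}(i), this map is inverse to $\Gamma_\Q$.

For $\f,\g\in\G_A$ the map $\f*\g$ is equivariant by Lemma \ref{lem:crossed}(i). So \eqref{key} and Proposition \ref{prop:crit}(ii) give
\[
\F^\gamma_{(\f*\g)\circ\Q}=\F_{\f*\g}=\F_\g\circ\F_\f=\F^\gamma_{\g\circ\Q}\circ\F^\gamma_{\f\circ\Q}=\F^\gamma_{(\f\circ\Q)*_\gamma(\g\circ\Q)},
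\]
and Proposition \ref{prop:crit}(i) completes the proof of (i).

Part (ii) follows from (i), Lemma \ref{lem:twist} and Proposition \ref{prop:group}. In (iii), the horizontal arrows are isomorphisms by Lemma \ref{lem:twist} and Proposition \ref{prop:theta}. The two groups on the right coincide because $A$ and $A_\gamma$ have the same endomorphisms. Commutativity is \eqref{key} for $P=C=A$.
\end{proof}

\begin{ex}
Let $H=\mathcal{O}(G)$ and $A=\mathcal{O}(E)$ be the coordinate algebras of an affine principal $G$-bundle with total space $E$, and let $R=\varepsilon\ot\varepsilon$. Then $\hpr$ is the usual product, and $\G_A$ is the group of equivariant regular maps $E\to G$. By Theorem \ref{thm:main}, every twist of the bundle has this classical gauge group.
\qed\end{ex}

\subsection{Twisting the braided Hopf algebra}\label{sec:Q}~\\[.5em]
Part (i) of the theorem holds for every comodule algebra, so it can be applied to $\bh$ itself. The twist $\bh_\gamma$ of the comodule algebra $\bh$ is given the counit $\varepsilon$ and the coproduct $\varphi^{-1}\circ\Delta$, where $\varphi(x\ot y)=\zero{x}\ot\zero{y}\,\coin{\one{x}}{\one{y}}$ is formed with the coaction $\Ad$. We recover \cite[Thm.~4.9]{ALP}.

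\begin{cor}\label{cor:Q}
The map $\Q:\underline{H_\gamma}\to\bh_\gamma$ is an isomorphism of braided Hopf algebras.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}(i) to $A=\bh$ and $\f=\id$. It shows that $\Q$ is a morphism in $\A^{H_\gamma}$, and its proof shows that $\Q\circ\Q'=\id$. Exchanging the roles of $\gamma$ and $\bar\gamma$ gives $\Q'\circ\Q=\id$.

Now take $A=\bh\boxtimes\bh$, with $\f(h)=h\ot1$ and $\g(h)=1\ot h$. Then $\f*\g=\Delta$ and $\f(x)\mtco\g(y)=\varphi(x\ot y)$. So Theorem \ref{thm:main}(i) reads $\Delta\circ\Q=\varphi\circ(\Q\ot\Q)\circ\Delta$, and $\Q$ preserves coproducts. By \eqref{Q} it preserves counits. It is therefore an isomorphism of braided bialgebras, and as such it preserves antipodes.
\end{proof}

\end{document}
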